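\documentclass[prd,aps,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rt}{\tilde r}
\newtheorem{result}{Result}

\begin{document}

\title{Using nested rings and a second critical curve to identify a rotating white hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a black hole bounces into a white hole, light from an accretion disk in the previous universe can reach us through the shadow. Recent ray tracing of selected Kerr-Newman models has shown that this light forms nested rings. This paper treats the problem analytically for a thin disk, for every rotating subextremal Kerr-Newman metric and every inclination below $90^\circ$. Infinitely many nested rings always exist. The innermost one cannot be hidden by an equatorial foreground disk, nor imitated by an equatorial disk around the corresponding black hole. The nested family is not always the whole image. Above a critical inclination, which we obtain in closed form, photon orbits inside the Cauchy horizon produce a second critical curve. It is an open arc inside the shadow, surrounded by its own rings. The flux of the ring of order $m$ decays exponentially below the critical inclination, as $m^{-9}$ at it, and as $m^{-11}$ above it, where we find the exact amplitude. The rings around the arc arrive in reversed order, so that a flash of the disk is preceded by an infinite train of precursors. We also derive a formula for the polarization jump between adjacent rings.
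\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity replace the singularity of a black hole by a bounce that ends in a white hole \cite{Haggard,Bianchi,Lewandowski}. Light that fell in before the bounce may then come out again. For static models this light forms bright rings inside the shadow \cite{Zhang,CaoLi}. It is natural to ask which features of such an image are forced by the spacetime, and which of them a black hole cannot produce.

Bi and Cao \cite{BiCao} recently studied the rotating case. They traced rays numerically through the maximally extended Kerr-Newman (KN) spacetime, from a disk in the previous universe to an observer in the current one. For the parameters they sampled, they found eccentric nested rings and a polarization discontinuity between adjacent rings. They argued that disks around a black hole cannot imitate these rings, and showed that truncated arcs can leak past an opaque foreground disk. They gave no analytic description of the rings.

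Some related results are known. The subrings of a subextremal black hole approach one closed critical curve, and their fluxes decay exponentially with the order \cite{Johnson,GL,Hou}. Spherical photon orbits also exist inside the Cauchy horizon, and one of them is marginally stable \cite{Charbulak,Galtsov,Tavlayan}. Riazuelo \cite{Riazuelo} studied how such orbits appear to an observer travelling through the Kerr interior, and Maliborski and Sutter \cite{Maliborski} analyzed the rays that reach negative $r$. Arc-shaped critical curves occur for naked singularities \cite{Hioki}. A degenerate photon sphere, which requires a tuned static metric, gives a deflection angle with a power-law divergence \cite{Patil,Tsukamoto,Igata}.

In the current paper we analyze the model of Ref.~\cite{BiCao} exactly for an equatorial disk. We prove that the nested rings exist for all parameters, and that one complete ring survives any equatorial foreground. Our main finding is a transition at a critical inclination. Beyond it the inner photon orbits become visible from infinity, and the high-order images are no longer single closed curves. Their fluxes then follow a power law, with no tuning of the metric, and their arrival times are unbounded from below.

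The rest of the paper is arranged as follows. Section~\ref{sec2} sets up the rays and the lens equation. Section~\ref{sec3} derives the positions, fluxes and arrival times of the rings, and Sec.~\ref{sec4} their polarization. The last section discusses the scope of the results. We set $c=G_{\rm N}=1$. Below, $c$ and $c'$ denote positive constants independent of the ring order.

\section{Observer, null rays and disk model}\label{sec2}

\subsection{Null rays reaching the observer}

We assume $a>0$ and $a^2+Q^2<M^2$, and write $\Delta=r^2-2Mr+a^2+Q^2=(r-r_+)(r-r_-)$ and $\Sigma=r^2+a^2\cos^2\theta$. As in Ref.~\cite{BiCao}, universe 1 is the exterior region containing the observer and universe 0 is the preceding one. The observer is at infinity, at inclination $0\le\Phi<\pi/2$.

A ray of unit energy arriving at the screen point $(\alpha,\beta)$ has angular momentum $L=-\alpha\sin\Phi$ and Carter constant $\eta=\beta^2+(\alpha^2-a^2)\cos^2\Phi$ \cite{GL}. We define
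\begin{equation}
s=a\sin\Phi,\qquad x=\alpha+s,\qquad K=\eta+(L-a)^2=x^2+\beta^2,\qquad w=a^2-aL=a^2\cos^2\Phi+sx .
\label{screen}
\end{equation}
Let $\lambda$ be the affine parameter, and let $\tau=\int|d\lambda|/\Sigma$ be the Mino time measured backward from the observer. With $y=a\cos\theta$ and $P=r^2+w$, the geodesic equations \cite{Carter} read
\begin{align}
&\left(\frac{dr}{d\tau}\right)^2=R(r)=P^2-K\Delta=r^4+A_2r^2+A_1r+A_0,\label{radial}\\
&\left(\frac{dy}{d\tau}\right)^2=a^2\eta+A_2y^2-y^4,\qquad y(0)=a\cos\Phi,\quad y'(0)=s\beta,\label{polar}\\
&\Sigma\frac{dt}{d\lambda}=r^2+y^2+\frac{(2Mr-Q^2)P}{\Delta},\label{time}
\end{align}
where
\begin{equation}
A_2=2w-K,\qquad A_1=2MK,\qquad A_0=w^2-(a^2+Q^2)K=-a^2\eta-Q^2K .
\end{equation}

We first consider the polar motion, which obeys $y''=A_2y-2y^3$. For $\eta<0$ the value $y=0$ is forbidden, and for $\eta=0$ it is an equilibrium that is never reached. Hence no ray in the filled ellipse $\cE=\{\eta\le0\}$ meets the equatorial plane. For $\eta>0$ the function $y$ oscillates about zero, with simple zeros at
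\begin{equation}
\tau_m=\tau_0+mG,\qquad m=0,1,2,\dots,
\end{equation}
where $G$ is the half period and $0<\tau_0<G$. Both $\tau_0$ and $G$ are analytic in $(\alpha,\beta)$. By continuous dependence on the initial data and parameters, both tend to infinity at $\partial\cE$.

Next we consider the radial motion. The rays that cross the horizon fill the shadow
\begin{equation}
\cS=\{(\alpha,\beta):\ R>0\ \text{for all}\ r\ge r_+\}=\{(\alpha,\beta):\ P>\sqrt{K\Delta}\ \text{for all}\ r\ge r_+\}.
\end{equation}
This open set is convex, because $P$ is affine in $(x,\beta)$ and $\sqrt K$ is a norm. It is bounded, as one sees by taking any $r$ with $\Delta>a^2$. Its boundary is the usual critical curve $\cC$. On $\cE$ we have $0<w<2a^2$ and $K\le w^2/a^2$. Since $0\le\Delta<r^2+a^2$ for $r\ge r_+$, this gives $R\ge r^4+w(2-w/a^2)r^2>0$, so $\cE\subset\cS$.

The white hole image therefore lies in the annulus $\cW=\cS\setminus\cE$. When $\eta>0$ we have $A_0<0<A_1$, and Descartes' rule shows that $R$ has exactly one negative root $r_1$, which is simple. On $\cW$ we also have $R(0)<0$ and $R>0$ for $r>r_-$. Thus the largest real root $r_t$ lies in $(0,r_-]$. If $r_t$ is simple, the backward ray turns there and crosses both horizons again. Because $P(r_+)>0$, it emerges in universe 0 \cite{Carter,BiCao}. If $r_t$ is multiple, the ray approaches a spherical orbit and never emerges. We define
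\begin{equation}
\cA=\{(\alpha,\beta)\in\cW:\ r_t\ \text{is a multiple root}\}.
\end{equation}

Let $\rt>0$ be any multiple root, with $K>0$. At a root with $\Delta=0$ we would have $R'=-K\Delta'\ne0$, so $\Delta(\rt)>0$. Solving $R=R'=0$ gives the familiar relations
\begin{equation}
P(\rt)=\frac{2\rt\Delta}{\rt-M},\qquad K=\frac{4\rt^2\Delta}{(\rt-M)^2},\qquad
R''(\rt)=(\rt-M)\frac{dK}{d\rt}=\frac{8\rt\,[(\rt-M)^3+(M-r_*)^3]}{(\rt-M)^2},
\label{sph}
\end{equation}
where
\begin{equation}
r_*=M-\left[M(M^2-a^2-Q^2)\right]^{1/3},\qquad 0<r_*<r_- .
\end{equation}
On $\cC$ there is a double root $\rt>r_+$, and $R''(\rt)>0$. On $\cA$ the root $\rt=r_t$ is the largest one, so $R''(\rt)\ge0$ and $r_*\le\rt<r_-$. In either case $R$ has no other multiple root, because $r_1$ is simple.

At these points the screen gradient of $R$ at fixed $r=\rt$ does not vanish:
\begin{equation}
(\partial_\alpha R,\partial_\beta R)=2\,(sP-x\Delta,\,-\beta\Delta)\ne0 .
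\label{grad}
\end{equation}
Otherwise $\beta=0$ and $P^2=x^2\Delta=xsP$, so that $P=sx$. This contradicts $P-sx=\rt^2+a^2\cos^2\Phi>0$.

\subsection{Disk model and lens equation}

The disk of universe 0 occupies $r_+<r_{\rm in}\le r\le r_{\rm out}<\infty$ in the equatorial plane and is optically thin. A crossing at radius $r_s$ contributes an observed intensity $\cI(r_s,\alpha)$, which includes the fourth power of the redshift factor. We only assume that $\cI$ is continuous, and positive for $r_{\rm in}<r_s<r_{\rm out}$. This covers a circular flow with the emission profile used in Ref.~\cite{BiCao}.

On $\cW\setminus\cA$ we define the analytic functions
\begin{equation}
T=2\int_{r_t}^\infty\frac{dr}{\sqrt R},\qquad J(r_s)=\int_{r_s}^\infty\frac{dr}{\sqrt R}<\frac T2 .
\end{equation}
The backward ray reaches the radius $r_s$ of universe 0 at $\tau=T-J(r_s)$. So the image of order $m$ of the circle $r=r_s$ is the set $Z_m(r_s)$ on which
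\begin{equation}
h_m\equiv T-J(r_s)-\tau_0-mG=0 .
\label{lens}
\end{equation}
We write $\cB_m$ for the union of these sets over the disk, and $F_m=\int_{\cB_m}\cI\,d\alpha\,d\beta$ for the flux of order $m$.

By Fatou's lemma, $T\to\infty$ at $\cC\cup\cA$. On the other hand $T$ stays bounded near $\partial\cE$. Indeed, on $\partial\cE$ we have $R(0)\le0<R'(0)$ and $w>0$, while by Eq.~(\ref{sph}) a multiple root in $(0,r_-)$ requires $w<0$. The largest root is therefore simple there. We conclude that
\begin{equation}
h_m\to-\infty\ \ \text{at}\ \partial\cE,\qquad h_m\to+\infty\ \ \text{at}\ \cC\cup\cA .
\label{limits}
\end{equation}
In particular $Z_m(r_s)$ and $\cB_m$ are compact subsets of $\cW\setminus\cA$. The function $G$ has a positive lower bound $G_{\min}$ on $\cW$, and $T\ge mG_{\min}$ on $\cB_m$. Hence $\cB_m$ lies in any given neighborhood of $\cC\cup\cA$ once $m$ is large.

\subsection{The Mino time as an elliptic period}

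The invariants of the quartic $R$ are
\begin{equation}
g_2=A_0+\frac{A_2^2}{12},\qquad g_3=\frac{A_2A_0}{6}-\frac{A_2^3}{216}-\frac{A_1^2}{16}.
\label{inv}
\end{equation}
The discriminant $D=g_2^3-27g_3^2$ equals the product of the values of $R$ at the three roots of $R'$. The substitution $z=R'(r_1)/[4(r-r_1)]+R''(r_1)/24$ brings $dr/\sqrt R$ to Weierstrass form \cite{WW}. As $r$ runs from $r_t$ to $+\infty$ and then from $-\infty$ to $r_1$, the variable $z$ increases from the largest real root $e$ of the Weierstrass cubic to $+\infty$. Therefore
\begin{equation}
T=\Omega-T_-,\qquad \Omega(g_2,g_3)=2\int_e^\infty\frac{dz}{\sqrt{4z^3-g_2z-g_3}},\qquad T_-=2\int_{-\infty}^{r_1}\frac{dr}{\sqrt R}.
\label{split}
\end{equation}
Since $r_1$ is simple, $T_-$ is analytic wherever $\eta>0$, including on $\cC\cup\cA$. All singularities of $T$ are thus contained in the real period $\Omega$. This function is positive and analytic off the curve $\Gamma=\{D=0,\ g_3\le0\}$, and it obeys
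\begin{equation}
\Omega(\mu^4g_2,\mu^6g_3)=\Omega(g_2,g_3)/\mu\qquad(\mu>0).
\label{homog}
\end{equation}

We use the following classical facts \cite{WW,Zagier}. Let $E_4(q)$ and $E_6(q)$ be the normalized Eisenstein series, and let
\begin{equation}
\delta(q)=\frac{E_4^3-E_6^2}{1728}=q\prod_{n\ge1}(1-q^n)^{24}=\sum_{n\ge1}c_nq^n .
\end{equation}
Ramanujan's coefficients satisfy $c_n=O(n^6)$ and $c_{2n}=-24c_n-2^{11}c_{n/2}$, where $c_{n/2}=0$ for odd $n$. His differential equations give $q\,(6E_6E_4'-4E_4E_6')=3456\,\delta$. Real invariants with $D\neq0$ belong to a unique period lattice, which is rectangular for $D>0$ and rhombic for $D<0$. Writing its primitive imaginary period as $2\pi i/\kappa$ with $\kappa>0$, we have
\begin{equation}
g_2=\frac{\kappa^4}{12}E_4(q),\qquad g_3=-\frac{\kappa^6}{216}E_6(q),\qquad D=\kappa^{12}\delta(q),\qquad \Omega=\frac{\nu\ell}{\kappa}
\label{param}
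\end{equation}
for a unique real $q$ with $0<|q|<1$. Here $\ell=\ln(1/|q|)$, with $\nu=1$ for $q>0$ and $\nu=2$ for $q<0$. The Jacobian is
\begin{equation}
\frac{\partial(g_2,g_3)}{\partial(\kappa,q)}=\frac43\,\kappa^9\,\frac{\delta(q)}{q}>0 .
\label{jac}
\end{equation}
So $(\kappa,q)$ remain analytic coordinates across the line $q=0$, which is $\Gamma$ without the origin.

At a point of $\cC\cup\cA$ we can write
\begin{equation}
R=(r-\rt)^2(r^2+2\rt r-k),\qquad 0<k\le3\rt^2 .
\label{factor}
\end{equation}
If $R''(\rt)>0$, Eq.~(\ref{inv}) gives $q=0$ and $\kappa^2=3\rt^2-k=R''(\rt)/2$. Near such a point, $D$ is a nonvanishing analytic multiple of the local minimum value of $R$. By Eq.~(\ref{grad}), \emph{the screen gradient of $q$ is nonzero at every point of $\cC\cup\cA$ with $\rt\ne r_*$}. In particular $\cC$ is a regular analytic curve.

\section{Rings of rotating white holes}\label{sec3}

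\subsection{The nested rings}

We first show that the structure seen in Ref.~\cite{BiCao} is present for all parameters.

\begin{result}\label{res1}
For almost every $r_s>r_+$, each $Z_m(r_s)$ is a finite union of disjoint analytic closed curves. It contains a curve $\Lambda_m$ such that $\Lambda_0$ encloses $\cE$ and $\Lambda_{m+1}$ encloses $\Lambda_m$. Moreover there is an $\epsilon_0>0$ such that all rays of $\cB_0$ satisfy $\cos\theta\ge\epsilon_0$ throughout universe 1.
\end{result}

The radius of the $m$th crossing is an analytic function on the open set where that crossing lies in universe 0. By Sard's theorem almost every $r_s$ is a regular value for all $m$. The compact level sets $Z_m(r_s)$ are then finite unions of closed curves.

Let $O_m$ be the connected component of $\cE\cup\{h_m<0\}$ that contains $\cE$. By Eq.~(\ref{limits}) it is open and its boundary lies in $Z_m(r_s)$. We take $\Lambda_m$ to be its outer boundary. Since $h_{m+1}=h_m-G<h_m$, the closure of $O_m$ lies in $O_{m+1}$, which proves the nesting.

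On $\cB_0$ we have $\tau_0=T-J(r_s)>T/2>J(r_+)$. So $y>0$ for $0\le\tau\le J(r_+)$, which is the part of the ray in universe 1. Compactness of $\cB_0$ supplies $\epsilon_0$ and completes the proof.

The last statement places the whole ring $\cB_0$ in the region called the inner shadow \cite{Chael}. An equatorial foreground disk cannot absorb any of it, even if the disk is opaque and reaches the horizon. For a black hole with the same $M$, $a$, $Q$ and $\Phi$, the same region is exactly dark for every equatorial source, however complicated or variable. Both conclusions also hold for matter confined to $|\cos\theta|<\epsilon_0$.

\subsection{A second critical curve}

If $4Q^2<3Mr_*$, we define the critical inclination by
\begin{equation}
a\sin\Phi_c=\sqrt{3Mr_*-Q^2}-\sqrt{r_*^3/M}.
\label{threshold}
\end{equation}
Otherwise we put $\Phi_c=\pi/2$. A star will denote a value at $\rt=r_*$. Equation~(\ref{sph}) and the identity $a^2+Q^2=3Mr_*-3r_*^2+r_*^3/M$ give
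\begin{equation}
\Delta_*=\frac{r_*(M-r_*)^2}{M},\qquad K_*=\frac{4r_*^3}{M},\qquad w_*=\frac{2r_*^3}{M}-3r_*^2,\qquad R_*=(r-r_*)^3(r+3r_*).
\label{star}
\end{equation}

\begin{result}\label{res2}
(a) The set $\cA$ is empty for $\Phi<\Phi_c$ and is a single point for $\Phi=\Phi_c$. For $\Phi>\Phi_c$ it is a simple arc, whose two tips are at $(\alpha_*,\pm\beta_*)$ with
\begin{equation}
\alpha_*=\frac{w_*-a^2}{s},\qquad \beta_*=\sqrt{K_*-(\alpha_*+s)^2}>0 .
\label{tips}
\end{equation}
(b) Let $r_s$ be as in Result~\ref{res1} and outside the outer photon shell, and let $m$ be large. Then $Z_m(r_s)$ contains exactly one closed curve near $\cC$. Its distance from the point $\xi\in\cC$ is
\begin{equation}
d_m=C(\xi,r_s)\,e^{-m\gamma(\xi)/2}\,[1+o(1)],\qquad \gamma=G\sqrt{R''(\rt)/2},
\label{half}
\end{equation}
with $C>0$. For $\Phi<\Phi_c$ this curve is all of $Z_m(r_s)$. For $\Phi\ge\Phi_c$ there is a further closed curve, which encloses $\cA$ but not $\cE$.
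\end{result}

To prove (a), take $\rt\in[r_*,r_-)$, with $K$ and $w$ given by Eq.~(\ref{sph}). Then $w=-\rt^2-\sqrt{K\Delta}<0$. This is impossible for $\Phi=0$, so we may assume $s>0$. Any screen point with these constants belongs to $\cA$. Indeed, $w<0$ means $L>a$ and hence $\eta>0$. Also $R/(r-\rt)^2$ is nonnegative at $\rt$ and increasing beyond it, so $\rt$ is the largest root.

By Eq.~(\ref{screen}), such a screen point has $x=(w-a^2\cos^2\Phi)/s<0$. It exists exactly when $x^2\le K$, that is, when
\begin{equation}
V(\rt)\equiv s\sqrt K+w-a^2\cos^2\Phi=(s-\sqrt\Delta)\sqrt K-\rt^2-a^2\cos^2\Phi\ \ge\ 0 .
\end{equation}
Differentiating $R(\rt)=0$ along the family gives $2P\,dw=\Delta\,dK$, so $dw=-\sqrt\Delta\,d\sqrt K$ and
\begin{equation}
\frac{dV}{d\rt}=(s-\sqrt\Delta)\,\frac{d\sqrt K}{d\rt}.
\end{equation}
By Eq.~(\ref{sph}), $dK/d\rt<0$ on $(r_*,r_-)$. Wherever $V\ge0$ we must have $s>\sqrt\Delta$, and so $dV/d\rt<0$. Since $V(r_-)<0$, the set $\{V\ge0\}$ is empty if $V(r_*)<0$ and equals $\{r_*\}$ if $V(r_*)=0$. If $V(r_*)>0$ it is an interval $[r_*,r_e]$ with $r_e<r_-$. Along this interval $w$ and $\alpha$ increase strictly, and $\beta$ vanishes only at $r_e$. The two signs of $\beta$ therefore join into one simple arc.

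Finally, $V(r_*)=s^2+s\sqrt{K_*}+w_*-a^2$ increases with $s$. Because $K_*/4+a^2-w_*=3Mr_*-Q^2$, its positive zero is the right side of Eq.~(\ref{threshold}). This zero is smaller than $a$ exactly when $a^2K_*-w_*^2=3r_*^4-4Q^2r_*^3/M$ is positive. This proves (a).

For (b), we use the position $\xi$ on $\cC$ and the inward distance $d$ as coordinates. Just inside $\cC$ the quartic has exactly two real roots, so $q<0$ and $\nu=2$. Also $|q|/d$ is positive and analytic up to $d=0$. Equations~(\ref{lens}), (\ref{split}) and (\ref{param}) give
\begin{equation}
m=\frac{2}{\kappa G}\ln\frac1d+N(\xi,d),
\end{equation}
where $\kappa G$ and $N$ are analytic up to $d=0$. The $d$ derivative of the right side is $-2/(\kappa Gd)+O(|\ln d|)$, which is negative for small $d$. So there is exactly one small solution for each $\xi$ when $m$ is large. It is exponentially small in $m$, which allows us to evaluate $\kappa G$ and $N$ at $d=0$ and gives Eq.~(\ref{half}).

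If $\cA$ is empty, all of $Z_m(r_s)$ lies near $\cC$. Otherwise, choose a closed topological disk in $\cW$ with $\cA$ in its interior. For large $m$ we have $h_m<0$ on its boundary, while $h_m\to+\infty$ at $\cA$. A curve of $Z_m(r_s)$ must separate the two, which proves (b).

The quantity $\gamma$ is the usual Lyapunov exponent, and black hole subrings scale as $e^{-m\gamma}$ \cite{Johnson,GL}. The factor $1/2$ in Eq.~(\ref{half}) reflects the two passages through the photon shell. The same factor is known for static horizonless objects \cite{Shaikh,Gao}.

Every rotating subextremal Kerr metric has $\Phi_c<\pi/2$, and Eq.~(\ref{threshold}) reduces to
\begin{equation}
a\cos\Phi_c=\sqrt{2\sqrt3-3}\;r_* .
\end{equation}
Thus $\Phi_c$ tends to $90^\circ$ as $a\to0$ and to $\arcsin(\sqrt3-1)\approx47^\circ$ as $a\to M$. For $a=0.8M$ it is about $76^\circ$. The case $a=0.8M$, $\Phi=80^\circ$ considered in Ref.~\cite{BiCao} is therefore beyond the transition, with tips at $(\alpha,\beta)\approx(-1.07M,\pm0.13M)$.

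\subsection{Fluxes of the rings}

At the tips of $\cA$ the Lyapunov exponent vanishes. We now show that this changes the decay law of the ring fluxes.

\begin{result}\label{res3}
As $m\to\infty$,
\begin{equation}
F_m=\begin{cases}
O(e^{-cm}), & \Phi<\Phi_c,\\
[\mathcal N_c+o(1)]\,m^{-9}, & \Phi=\Phi_c,\\
[\mathcal N+o(1)]\,m^{-11}, & \Phi>\Phi_c,
\end{cases}
\label{flux}
\end{equation}
where $0<\mathcal N_c<\infty$ and
\begin{equation}
\mathcal N=\frac{350\cdot10!\;\mathcal L}{s\,\beta_*\,r_*^4\,\Delta_*\,G_*^{11}}\int_{r_{\rm in}}^{r_{\rm out}}\frac{\cI(r,\alpha_*)\,dr}{\sqrt{(r-r_*)^3(r+3r_*)}},\qquad \mathcal L=\sum_{n\ge1}\frac{c_n}{n^{11}}\approx0.989 .
\label{amp}
\end{equation}
\end{result}

\emph{Contribution away from the tips.} Remove from the screen any fixed open neighborhood of the points with $\rt=r_*$. Near the remaining compact part of $\cC\cup\cA$, the functions $\kappa$ and $q$ are analytic, $\kappa\ge\kappa_0>0$, and the gradient of $q$ is nonzero. On $\cB_m$ we have $\Omega>T\ge mG_{\min}$, so Eq.~(\ref{param}) gives $|q|\le\exp(-m\kappa_0G_{\min}/2)$. This part of $\cB_m$ has area $O(e^{-cm})$. This proves the first line of Eq.~(\ref{flux}) and reduces the other two to local problems.

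\emph{Coordinates at a tip.} By Eq.~(\ref{star}), at a tip $(A_2,A_1,A_0)=(-6r_*^2,8r_*^3,-3r_*^4)$ and $g_2=g_3=0$. Let $dR$ and $dR'$ denote variations at fixed $r=r_*$. Differentiating Eq.~(\ref{inv}) gives
\begin{equation}
dg_2=dR-r_*\,dR',\qquad dg_3=-r_*^2\,dR,\qquad dR=2P\,dw-\Delta\,dK,\qquad dR'=4r_*\,dw-\Delta'\,dK .
\label{dg}
\end{equation}
Using $P\Delta'=4r_*\Delta_*$ and Eq.~(\ref{screen}), we find
\begin{equation}
\left|\frac{\partial(g_2,g_3)}{\partial(w,K)}\right|=4r_*^4\Delta_*,\qquad
\left|\frac{\partial(g_2,g_3)}{\partial(\alpha,\beta)}\right|=8s\beta_*r_*^4\Delta_* .
\label{jac2}
\end{equation}

\emph{The case $\Phi>\Phi_c$.} Here $\beta_*>0$, so $(g_2,g_3)$ are screen coordinates near each tip. Let $U=\{|g_2|<\epsilon,\ |g_3|<\epsilon\}$ be such a neighborhood. Off the null set $D=0$ we change to the variables $(q,\Omega)$. Equations~(\ref{param}) and (\ref{jac}) give
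\begin{equation}
dg_2\,dg_3=\frac43\,(\nu\ell)^{10}\,|\delta(q)|\,d\ell\;\frac{d\Omega}{\Omega^{11}} .
\label{measure}
\end{equation}
At fixed $q$ we have $g_2\propto\Omega^{-4}$ and $g_3\propto\Omega^{-6}$, so $U$ corresponds to a half line $\Omega>\Omega_U(q)$. The lens equation becomes
\begin{equation}
\Omega=H_m\equiv mG+\tau_0+T_-+J(r_s),
\label{lens2}
\end{equation}
in which $G$, $\tau_0$, $T_-$ and $J$ are analytic at $g_2=g_3=0$.

For small $\epsilon$, every solution in $U$ has $\Omega>mG_*/2$. In that range the operator $\Omega\partial_\Omega=-4g_2\partial_{g_2}-6g_3\partial_{g_3}$ gives
\begin{equation}
|\partial_\Omega H_m|\le\frac{c\,m\,(|g_2|+|g_3|)}{\Omega}\le c'\,(|g_2|+|g_3|)<\frac12 .
\label{contract}
\end{equation}
So Eq.~(\ref{lens2}) has at most one solution $\Omega_m(q,r_s)$, and
\begin{equation}
\left|\frac{\partial\Omega_m}{\partial r_s}\right|=\frac{1}{(1-\partial_\Omega H_m)\sqrt{R(r_s)}} .
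\end{equation}
For fixed $q$ and $r_s$, the intermediate value theorem provides the solution as soon as $mG_*/2>\Omega_U(q)$. It tends to the tip as $m\to\infty$. Hence $\Omega_m/m\to G_*$, and $\partial_\Omega H_m\to0$ by Eq.~(\ref{contract}).

We now replace $\Omega$ by $r_s$ as the integration variable. The flux $F_m^U$ received from $U$ satisfies
\begin{equation}
m^{11}F_m^U=\frac43\sum_{\nu=1,2}\iint(\nu\ell)^{10}|\delta(q)|\left(\frac{m}{\Omega_m}\right)^{11}
\left|\frac{\partial(\alpha,\beta)}{\partial(g_2,g_3)}\right|\frac{\cI\;d\ell\,dr_s}{(1-\partial_\Omega H_m)\sqrt{R(r_s)}},
\label{dom}
\end{equation}
where the integral runs over the pairs for which the solution exists. The integrand is at most a constant times $\ell^{10}|\delta(q)|$.

Termwise integration, which converges absolutely, gives $\int_0^\infty\ell^{10}\delta(e^{-j\ell})\,d\ell=10!\,\mathcal L/j^{11}$. The recurrence for $c_{2n}$ gives
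\begin{equation}
|\delta(-e^{-\ell})|=\delta(e^{-\ell})+48\,\delta(e^{-2\ell})+2^{12}\,\delta(e^{-4\ell}).
\end{equation}
Consequently
\begin{equation}
\sum_{\nu=1,2}\int_0^\infty(\nu\ell)^{10}|\delta(q)|\,d\ell=10!\,\mathcal L\,(1+1024+24+1)=1050\cdot10!\,\mathcal L .
\end{equation}
This is finite, so dominated convergence applies to Eq.~(\ref{dom}). Inserting Eq.~(\ref{jac2}) and adding the two tips yields Eq.~(\ref{amp}).

\emph{The case $\Phi=\Phi_c$.} Now $\beta_*=0$. By Eq.~(\ref{jac2}), the map $(\alpha,\beta^2)\mapsto(g_2,g_3)$ is still a local diffeomorphism. By Eqs.~(\ref{grad}) and (\ref{dg}), $\partial_\alpha g_3\ne0$. So $(\beta,g_3)$ are screen coordinates, and
\begin{equation}
g_2=b\beta^2+O(|g_3|+\beta^4),\qquad b\ne0 .
\end{equation}
The spherical orbits with $\rt$ slightly above $r_*$ have $g_2>0$ and $g_3=O(g_2^{3/2})$. They are invisible, which means $\beta^2=K-x^2<0$. Hence $b<0$, and the points $(bY^2,Z)$ with $(Y,Z)\ne(0,0)$ avoid $\Gamma$.

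Equation~(\ref{homog}) then shows that $(\beta^6+g_3^2)^{1/12}\,\Omega$ lies between two positive constants near the point $\cA$. Put $\beta=Y/m^2$ and $g_3=Z/m^6$. Since $\Omega/m$ also lies between two positive constants on the nearby part of $\cB_m$, that part is contained in a fixed compact subset of the punctured $(Y,Z)$ plane. On this subset
\begin{equation}
\frac{T-\tau_0}{m}-G\ \longrightarrow\ \Omega(bY^2,Z)-G_*
\end{equation}
uniformly, together with first derivatives. By Eq.~(\ref{homog}), the limit has nonzero gradient and vanishes on a single closed curve. The lens equation sets the left side equal to $J(r_s)/m$. So $\cB_m$ is a strip converging to that curve, and $m$ times its width has a positive limit. The area element $d\alpha\,d\beta$ is asymptotically a positive constant times $m^{-8}dY\,dZ$. This gives the second line of Eq.~(\ref{flux}) and completes the proof.

The exponents $9$ and $11$ do not depend on the spin, the charge or the emission profile. For Kerr, Eq.~(\ref{polar}) at the tip reads $y'^2=3r_*^4-6r_*^2y^2-y^4$. The constant in Eq.~(\ref{amp}) is then $G_*=3^{-1/4}\mathsf K/r_*$, where $\mathsf K$ is the complete elliptic integral of the first kind with squared modulus $(2-\sqrt3)/4$.

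\subsection{Arrival times of the rings}

Let $t_f$ be the retarded time at which a ray is received, minus the Boyer-Lindquist time at which it left the disk. Both times are normalized by the same Killing field $\partial_t$, so $t_f$ is defined up to one constant common to all rays. We consider a flash in which the whole disk shines for a finite time, and we let $\cI$ stand for the time-integrated intensity. Let $F_<(t)$ be the time-integrated flux received before the time $-t$.

\begin{result}\label{res4}
For $\Phi<\Phi_c$ the flight time $t_f$ is bounded below, so the flash has a first arrival. For $\Phi>\Phi_c$ and large $m$, the rays of order $m$ near $\cA$ have $t_f\le-cm$. Furthermore, as $t\to\infty$,
\begin{equation}
F_<(t)=\left[\frac{\mathcal N}{10}+o(1)\right]\left(\frac{t_*}{t}\right)^{10},\qquad
t_*=\int_0^{G_*}\left[\frac{2r_*(2Mr_*-Q^2)}{M-r_*}-r_*^2-y^2\right]d\tau>0,
\label{precursor}
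\end{equation}
where $y(\tau)$ is the polar motion at a tip.
\end{result}

We begin with the sign of Eq.~(\ref{time}) on the orbits belonging to $\cA$. From Eq.~(\ref{factor}), $A_2=-k-3\rt^2$ and $a^2\eta\le-A_0=k\rt^2$. Equation~(\ref{polar}) then gives $y^2\le k\rt^2/(k+3\rt^2)\le\rt^2/2$. The existence of $\cA$ also implies $Q^2<3M\rt/4$. Using Eq.~(\ref{sph}) we obtain
\begin{equation}
\Sigma\frac{dt}{d\lambda}=\rt^2+y^2-\frac{2\rt\,(2M\rt-Q^2)}{M-\rt}<\frac32\rt^2-\frac52\rt^2=-\rt^2 .
\label{negative}
\end{equation}
For $Q=0$ this expression appears in Ref.~\cite{Charbulak}. Let $-\tilde t$ be its integral over a polar half period, so that $\tilde t>\rt^2G$.

Now fix a point of $\cA$ and a small $\epsilon>0$, and consider rays of $\cB_m$ close enough to that point. Up to isometries, their segments with $r\ge\rt+\epsilon$ form a compact family of regular geodesic segments in the extended spacetime. These segments include all horizon crossings, and they contribute $O(1)$ to both $t_f$ and $T$.

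The rest of the ray lies in a single block $r<r_-$, where Eq.~(\ref{time}) applies and its right side is bounded. The Mino time spent at $r<\rt-\epsilon$ is also bounded, because $R$ has only simple roots there. Since $T=mG+O(1)$ and $\epsilon$ is arbitrary,
\begin{equation}
t_f/m\to-\tilde t
\label{tlimit}
\end{equation}
as $m\to\infty$ and the screen point tends to the chosen point of $\cA$. Compactness of $\cA$ gives $t_f\le-cm$.

For rays near $\cC$, choose a radius between $r_+$ and the outer photon shell. The segments below this radius have a simple turning point and again form a compact family. On the remaining segments, which lie in the exterior regions, $t$ increases toward the future. So $t_f$ is bounded below near $\cC$, uniformly in $m$. It is also bounded on each compact set $\cB_m$. This proves the claim for $\Phi<\Phi_c$, and gives $t_f\ge-c'(m+1)$ in general.

Only orders $m\ge ct$ can therefore contribute to $F_<(t)$ for large $t$, and their contribution away from the tips is exponentially small. By Eq.~(\ref{tlimit}), for any $\epsilon'>0$ we can shrink the neighborhoods $U$ so that $|t_f/m+t_*|<\epsilon'$ there for large $m$. Up to a factor $1+o(1)$, $F_<(t)$ thus lies between the sums of $\mathcal Nm^{-11}$ over $m>t/(t_*-\epsilon')$ and over $m>t/(t_*+\epsilon')$. Letting $\epsilon'\to0$ proves Eq.~(\ref{precursor}).

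Rays that circle longer inside the Cauchy horizon thus arrive earlier. Causality is respected, because the emission takes place in universe 0, to the past of the observer's whole world line. A flash outside a black hole, in contrast, always has a first arrival.

\section{Polarization of the white hole rings}\label{sec4}

We now derive the discontinuity found numerically in Ref.~\cite{BiCao}, following the method of Ref.~\cite{Himwich}. Components with an index in parentheses refer to Carter's coframe
\begin{equation}
e^{(0)}=\sqrt{\frac\Delta\Sigma}\,(dt-a\sin^2\theta\,d\phi),\quad e^{(1)}=\sqrt{\frac\Sigma\Delta}\,dr,\quad e^{(2)}=\sqrt\Sigma\,d\theta,\quad e^{(3)}=\frac{\sin\theta}{\sqrt\Sigma}\,[(r^2+a^2)\,d\phi-a\,dt].
\end{equation}
For a ray with momentum $p$ and polarization $f$, the Walker-Penrose constant \cite{WP} is
\begin{equation}
\mathcal K_{\rm WP}=(r-iy)\left[p^{(0)}f^{(1)}-p^{(1)}f^{(0)}-i\left(p^{(3)}f^{(2)}-p^{(2)}f^{(3)}\right)\right].
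\end{equation}
It is built from tensors that are analytic on the extended spacetime, so it is conserved across the horizons.

At the observer, $p^{(0)}=p^{(1)}=1$, $rp^{(2)}=\beta$ and $rp^{(3)}=-x$. Choosing $f^{(0)}=0$ and using $f\cdot p=0$, we get $\mathcal K_{\rm WP}=(x+i\beta)(f^{(3)}+if^{(2)})$. The screen components of $f$ are $(f^{(3)},-f^{(2)})$. The electric vector position angle, measured from the $\alpha$ axis, is therefore
\begin{equation}
\chi=\varphi-\arg\mathcal K_{\rm WP}\pmod\pi,\qquad \varphi=\arg(x+i\beta).
\end{equation}

At the disk, a ray of order $m$ is ingoing, with
\begin{equation}
r_s\,p^{(\mu)}=\left(P/\sqrt\Delta,\ -\sqrt{R/\Delta},\ -(-1)^m\sqrt\eta,\ L-a\right).
\end{equation}
Let the flow be circular, with speed $v$ in Carter's frame. As in Ref.~\cite{BiCao}, the magnetic field lies in the disk plane, and $f$ is orthogonal to the flow, the field and $p$. Let $\zeta$ be the angle between the field and the radial direction in the fluid frame. The unit vector tangent to the equatorial plane and orthogonal to both flow and field is
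\begin{equation}
n=\sin\zeta\;e_{(1)}-\cos\zeta\;\frac{e_{(3)}+v\,e_{(0)}}{\sqrt{1-v^2}},
\end{equation}
and $f\propto(n\cdot p)\,e_{(2)}-p^{(2)}n$. Substitution gives the exact law
\begin{equation}
\chi_m=\varphi+(-1)^m\psi,\qquad
\tan\psi=\frac{(L-a)\,n\cdot p+\eta\,n^{(3)}/r_s}{\sqrt\eta\;X},\qquad X=p^{(0)}n^{(1)}-p^{(1)}n^{(0)} .
\label{evpa}
\end{equation}

The angle $\psi$ depends on the screen point and on $r_s$, but not on $m$. Where two consecutive images of one source circle are close together, their polarizations are therefore mirror images about the direction $\varphi$, and the jump tends to $2\psi$. This applies near $\cA$ as well as near $\cC$. Black hole subrings obey the same mirror rule \cite{Himwich}, so a jump identifies a white hole only together with its position in the image.

The size of the jump simplifies for a distant source. We have the identity
\begin{equation}
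n\cdot p=-X+(p^{(0)}+p^{(1)})(n^{(1)}-n^{(0)})+n^{(3)}p^{(3)},
\end{equation}
in which $p^{(0)}+p^{(1)}=O(K/r_s^2)$. If $v\to0$ at large $r_s$, then $X\to\sin\zeta$. For fixed $\sin\zeta\ne0$ we obtain
\begin{equation}
\psi=\arctan\frac{a+\alpha\sin\Phi}{\sqrt\eta}+O\!\left(\frac{\sqrt K}{r_s}\right)\pmod\pi .
\end{equation}
The leading term is independent of the magnetic pitch angle. For a face-on observer it equals $\arcsin(a/\sqrt{\alpha^2+\beta^2})$, so the polarization of one ring measures the spin in units of the ring radius.

\section{Discussion and conclusion}

We have analyzed the thin disk image of a rotating KN white hole for all subextremal parameters and all inclinations below $90^\circ$. The nested rings of Ref.~\cite{BiCao} are always present. The innermost ring lies entirely in the inner shadow, so an equatorial foreground leaves a complete ring visible at every such inclination.

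Equation~(\ref{threshold}) divides the images into two classes. Below $\Phi_c$, each high-order image of a source circle outside the photon shell is a single curve, the fluxes decay exponentially, and a flash has a first arrival. Above $\Phi_c$ all three statements fail. A second family of rings surrounds an arc inside the shadow, the fluxes decay as $m^{-11}$, and a flash has precursors at arbitrarily early times. No subextremal KN black hole has a power-law flux decay or such precursors, whatever its mass, spin and charge. In a static spacetime, power-law lensing requires tuning the metric \cite{Patil,Tsukamoto,Igata}. Here the two screen coordinates do the tuning, so the effect occurs on an open set of parameters.

These results have limits. They assume geometric optics, a transparent interior and the exact KN extension, as in Ref.~\cite{BiCao}. The instability of the Cauchy horizon \cite{PoissonIsrael}, or a quantum modification of the region $r<r_-$, could change them. We have not treated thick disks, extremal metrics or an exactly edge-on observer, and we do not claim that a general three-dimensional source cannot imitate the low-order rings. Finally, the power laws concern very faint rings, and we have not assessed their detectability. For interferometry, the ring inside the inner shadow is the natural first target.

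\end{document}
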